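\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}

\title{On the $k$-cores of random subgraphs of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite graph with minimum degree at least $d$, and form $G_p$
by keeping each edge independently with probability $p$. We ask how small
$p$ can be if $G_p$ is to contain a subgraph with minimum degree at least
$k\ge3$. When $G$ is complete, Pittel, Spencer and Wormald showed that the
threshold is $pd=c_k$ for an explicit constant $c_k$. We prove that the same
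constant suffices for every $G$, with no assumption on its order or
structure. We also find the order of the correction: the threshold for the
worst $G$ is $pd=c_k+\Theta(\sqrt{\log d/d})$. Thus the complete graph is
extremal to first order, but not to second order. Finally, if $p\to0$ and
$pd\to\infty$, then with probability tending to $1$ the graph $G_p$ has a
subgraph with minimum degree at least $(1-o(1))pd$. Bukh, Krivelevich and
Narayanan showed that this last statement is false for $p=1/2$.
\end{abstract}

\section{Introduction}

Repeatedly removing the vertices of degree less than $k$ from a graph leaves
its $k$-core. We also call any graph with minimum degree at least $k$ a
$k$-core. Since one removal can cause many others, a $k$-core may be very
fragile. Sato~\cite{Sato} studied this for a uniformly random $k$-core from
which one random edge is deleted. She located the average degree below which
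this deletion destroys the whole graph with probability bounded away from
zero.

We consider the worst-case form of the robustness question. Take an arbitrary
$d$-core $G$, which we call the host, and let $G_p$ be obtained by keeping
each edge independently with probability $p$. For which $p$ is a $k$-core
likely to survive, whatever $G$ is?

For the complete graph $K_{d+1}$ and fixed $k\ge3$, Pittel, Spencer and
Wormald~\cite{PSW} found the threshold $pd=c_k$, where $c_3\approx3.35$,
$c_4\approx5.15$ and $c_k\sim k$. Janson and Luczak~\cite{JL08} proved that
the transition takes place in the window $pd=c_k+O(d^{-1/2})$.
Riordan~\cite{Rio08} treated inhomogeneous random graphs, and Bayraktar,
Chakraborty and Zhang~\cite{BCZ} treated convergent sequences of dense hosts.
Dhara, Pandey and Schulman~\cite{DPS} recently gave an abstract criterion for
a local limit to determine the size of the core. For an arbitrary host, the
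only earlier bound we know comes from counting edges, and it requires
$pd>2(k-1)$.

Long paths, long cycles and non-planarity are known to appear in every host
of minimum degree $d$ asymptotically no later than in $K_{d+1}$;
see~\cite{FK,GNS,KLS}. Glebov, Naves and Sudakov~\cite{GNS} asked for further
monotone properties that behave in this way. For cores there is an obstacle.
In a very large host, every rare local accident happens somewhere, and one
accident may start a cascade that destroys everything. Bukh, Krivelevich and
Narayanan~\cite{BKN} used this to construct $d$-regular graphs for which
$G_{1/2}$ typically has degeneracy at most $(1/3+o(1))d$, against
$(1/2+o(1))d$ for $K_{d+1}$.

We show that this obstacle has no first-order effect when $p\to0$. For fixed
$k$ it moves the threshold by an amount of order exactly $\sqrt{\log d/d}$,
which is just outside the window of the complete graph.

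The proof uses a deletion procedure that reveals only lower bounds on the
degrees of the surviving vertices. Each vertex carries a number that measures
how much of its neighbourhood remains. This is a local version of Kim's
cut-off line~\cite{Kim} and of the time parameter in~\cite{JL08}. Martingales
keep these numbers above the critical value, and we mark the vertices at which
the martingales deviate too much. The marked vertices can do harm only if they
accumulate near a small $k$-core of the host. If the host has few small
$k$-cores, a union bound over these cores excludes this, and the order of the
host plays no role. If the host has many, then some of them survive intact in
$G_p$. For the matching example, we use the mechanism of a rare collapse that
spreads, as in~\cite{BKN}, on a ring of weakly linked cliques.

\section{Main results}

Let $K(H)$ denote the $k$-core of a graph $H$, and let $|H|$ be the number of
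vertices of $H$. For an integer $j$, let $Q_j(\mu)=\PP(\Po(\mu)\ge j)$. For
$k\ge3$, put
\[
 h_k(\mu)=\frac{\mu}{Q_{k-1}(\mu)}\qquad\text{and}\qquad
 c_k=\min_{\mu>0}h_k(\mu).
\]
We have $\mu h_k'/h_k=1-(k-1)/F$, where
$F(\mu)=Q_{k-1}(\mu)/\PP(\Po(\mu)=k-1)$ is a power series with positive
coefficients and $F(0)=1$. Hence the minimum is attained at a unique point
$\mu_*$, we have $h_k''(\mu_*)>0$, and $h_k$ is strictly increasing on
$[\mu_*,\infty)$. For $c\ge c_k$, let $\mu_{k,c}$ be the largest root of
$h_k(\mu)=c$, and let $\beta_k(c)=Q_k(\mu_{k,c})$. By~\cite{PSW}, for $c>c_k$
this is the limiting proportion of vertices in the $k$-core of $G(n,c/n)$.

All hosts are finite and simple, $d\ge2$ is an integer, and $c=pd$.
Asymptotic statements refer to $d\to\infty$, and a.a.s.\ means with
probability tending to $1$. The order $n$ of the host is arbitrary.

\begin{thm}\label{thm:main}
Fix an integer $k\ge3$ and a real $C_0>c_k$. There are positive constants $a$
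and $C_1$ with the following properties.
\begin{itemize}
\item[(i)] Let $G$ have $n$ vertices and minimum degree at least $d$. Suppose
that $C_1\sqrt{\log d/d}\le\eps\le1/2$ and $c_k+\eps\le c\le C_0$. Then, with
probability at least $1-\exp(-a\eps^2d)$,
\[
 |K(G_p)|\ge\min\bigl\{(1-\eps)\beta_k(c-\eps)\,n,\ \exp(a\eps^2d)\bigr\}.
\]
\item[(ii)] For every large $d$ there is a $d$-regular graph $G$ with
$O(d^{5/4})$ vertices such that, if $c\le c_k+a\sqrt{\log d/d}$, then $K(G_p)$
is a.a.s.\ empty.
\end{itemize}
\end{thm}

Let $c_k(d)$ be the infimum of those $c$ for which $K(G_{c/d})$ is nonempty
with probability at least $1/2$ for every $G$ of minimum degree at least $d$.

\begin{cor}
Let $k\ge3$ be fixed. Then
\[
 c_k(d)=c_k+\Theta\bigl(\sqrt{\log d/d}\bigr).
\]
Moreover, if $c>c_k$ is fixed and $G$ has minimum degree at least $d$, then
a.a.s.\ $|K(G_p)|\ge(\beta_k(c)-o(1))d$. If also $\log n=o(d)$, then a.a.s.\
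$|K(G_p)|\ge(\beta_k(c)-o(1))n$.
\end{cor}

The last two statements follow by letting $\eps$ tend to zero slowly. The
complete graph shows that $\beta_k(c)$ cannot be improved. We do not determine
the constant hidden in the $\Theta$. The next theorem covers growing $k$.

\begin{thm}\label{thm:large}
There is an absolute constant $C$ with the following property. Let $G$ have
minimum degree at least $d$, and let $2/d\le p\le1/2$. With probability at
least $1-1/d$, the graph $G_p$ has a nonempty subgraph with minimum degree at
least
\[
 \left(1-C\Bigl(p\log\frac1p\Bigr)^{1/3}
 -C\Bigl(\frac{\log c}{c}\Bigr)^{1/2}\right)pd.
\]
\end{thm}

\subsection{Hosts with comparable degrees}\label{sec:split}

We first reduce Theorems~\ref{thm:main}(i) and~\ref{thm:large} to hosts whose
degrees lie in $[d,2d]$. Pass to an edge-minimal spanning subgraph with
minimum degree at least $d$. Every edge now has an end of degree exactly $d$,
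so there are at most $dn$ edges. Split each vertex $v$ into
$\lfloor\deg(v)/d\rfloor$ copies, sharing out its edges so that each copy has
degree in $[d,2d]$. The new graph is simple and has at most $2n$ vertices. Its
edges correspond to distinct edges of $G$, so each of its $k$-cores maps onto
a $k$-core in $G$.

Two remarks let us compare sizes. First, every nonempty $k$-core of the new
graph contains a vertex that was not split. Hence $t$ disjoint nonempty
$k$-cores map onto at least $t$ vertices. Second, give each copy $u$ the
weight $z_u$ equal to the reciprocal of the number of copies of its original
vertex. Then $\sum_uz_u=n$, and a set $R$ maps onto at least
$\sum_{u\in R}z_u$ vertices.

\section{A deletion procedure and conditioned graphs}

\subsection{A deletion procedure}

The procedure keeps a set $R$ of remaining vertices and a \emph{demand}
$b_v\in\{0,\dots,k\}$ for each $v\in R$. Initially $R=V(G)$ and all demands
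are zero. There are two kinds of steps.

\medskip
\noindent\textbf{Deletion procedure}
\begin{itemize}
\item Test of $w\in R$ with $b_w<k$: ask whether $w$ has degree exactly $b_w$
in $G_p[R]$. If not, increase $b_w$ by one. If so, then $w$ \emph{fails}, and
the next step is the deletion of $w$.
\item Deletion of $w\in R$: reveal the set $A$ of neighbours of $w$ in
$G_p[R]$ and remove $w$ from $R$. The vertices of $A$ are \emph{hit}: each
positive demand among them decreases by one.
\end{itemize}
We may also choose to delete a vertex that has not failed. A \emph{move} is
such a voluntary deletion, a passed test, or a failed test together with its
deletion. Each move is chosen by a deterministic rule from the information
revealed so far.

For a graph $H$ with demands $b$, let
\[
 Z(H,b)=\PP\bigl(\deg_{H_p}(v)\ge b_v\text{ for all }v\in V(H)\bigr).
\]
Negative demands are read as zero. We write $b^{I\to j}$ for $b$ with the
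demands on $I$ set to $j$.

By induction on the moves, a given history occurs if and only if the edges at
the deleted vertices are as revealed and every $v\in R$ has degree at least
$b_v$ in $G_p[R]$. So, between moves, $G_p[R]$ is a random subgraph of $G[R]$
conditioned only on meeting the demands. If all demands equal $k$, it is a
$k$-core. All of this remains valid if the edges have different probabilities
$p_e$, which we allow in Lemma~\ref{lem:cavity} and Section~\ref{sec:lower}.

Let $x_u(H,b)=Z(H,b-\one_u)/Z(H,b)$. Increasing events are positively
correlated~\cite{Harris}, so
\begin{equation}\label{eq:harris}
 1\le x_u(H,b)\le\frac{Z(H,b^{u\to0})}{Z(H,b)}
 \le\frac1{\PP(\deg_{H_p}(u)\ge k)}.
\end{equation}
Put $o_e=p_e/(1-p_e)$. For a vertex $w$ and a set $A\subseteq N_H(w)$, define
\[
 \omega_w(A)=Z(H-w,b-\one_A)\prod_{u\in A}o_{wu}.
\]
When $w$ is deleted from $H=G[R]$, the law of the hit set $A$ is proportional
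to $\omega_w$. It is restricted to $|A|=b_w$ if $w$ has failed, and to
$|A|\ge b_w$ otherwise. For $u\in N_H(w)\setminus A$,
\begin{equation}\label{eq:ratio}
 \omega_w(A\cup\{u\})=\omega_w(A)\,o_{wu}\,x_u(H-w,b-\one_A).
\end{equation}

\begin{lem}\label{lem:crude}
Let all edges have probability $p\le1/2$. Suppose that $G[R]$ has minimum
degree at least $D\ge2k$, and that $\PP(\Bin(D-1,p)\ge k)\ge1/\Gamma$. When
$w$ is deleted, every fixed set $B$ satisfies
\[
 \PP(B\subseteq A\mid\text{previous steps})\le\rho^{|B|},
 \qquad\text{where }\rho=\max\{2\Gamma^2p,\ 2\Gamma k/D\}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:harris}, the factor $x_u$ in~\eqref{eq:ratio} lies in
$[1,\Gamma]$. Suppose that $w$ has failed, so that $|A|=b_w<k$. Let
$u\notin B$. In a set $A\supseteq B\cup\{u\}$ we can exchange $u$ for another
neighbour of $w$ in at least $D-k$ ways, each losing at most a factor $\Gamma$
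in weight. Each resulting set arises at most $k$ times. Hence
$\PP(u\in A\mid B\subseteq A)\le\Gamma k/(D-k)\le\rho$, and the claim follows
by induction on $|B|$.

For a voluntary deletion, the sets containing $B$ have total weight at most
$(2p\Gamma)^{|B|}\sum_A\omega_w(A)$. By~\eqref{eq:harris}, the sets with
$|A|\ge b_w$ have total weight at least $\Gamma^{-1}\sum_A\omega_w(A)$. This
gives the claim for nonempty $B$.
\end{proof}

\subsection{Degrees in the conditioned graph}

Let $g_j=Q_{j-1}/Q_j$. Then $1\le g_j(\lambda)\le1+j/\lambda$ for $j\ge0$, and
\begin{equation}\label{eq:deriv}
 Q_j'=Q_{j-1}-Q_j,\qquad g_j'=g_j(g_{j-1}-g_j).
\end{equation}
The function $g_j$ is nonincreasing. Also $\lambda g_j(\lambda)$ is the mean
of $\Po(\lambda)$ conditioned to be at least $j$, so it has positive
derivative. Therefore
\begin{equation}\label{eq:contract}
 -1<\lambda g_j'(\lambda)/g_j(\lambda)\le0.
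\end{equation}

The next lemma says that an approximate solution of certain local equations
describes the conditioned graph. Its proof is a correlation decay argument, in
the spirit of the one for matchings in~\cite{BGKNT}.

\begin{lem}\label{lem:cavity}
Fix $k$ and $\delta>0$. Let $d$ be large and let $\xi\ge d^{-1/2}$ be
sufficiently small. Let $H$ have degrees in $[\delta d,2d]$, edge
probabilities in $[\delta/d,1/(\delta d)]$, and demands at most $k$. Let
$B\subseteq V(H)$. Suppose that each $v\notin B$ has at most $\xi d$
neighbours in $B$ and carries a number $\ell_v\in[\delta,1/\delta]$ with
\[
 \Bigl|\ell_v-\sum_{u\in N_H(v)\setminus B}p_{uv}\,g_{b_u}(\ell_u)\Bigr|\le\xi .
\]
Then, for $v\notin B$, $u\in N_H(v)\setminus B$ and $0\le j\le k$:
\begin{itemize}
\item[(a)] $Z(H,b^{v\to j})/Z(H,b^{v\to0})=Q_j(\ell_v)+O(\xi)$;
\item[(b)] a $j$-set chosen with probability proportional to $\omega_v$
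contains $u$ with probability $(1+O(\xi))\,p_{uv}\,g_{b_u}(\ell_u)\,j/\ell_v$.
\end{itemize}
The implied constants depend only on $k$ and $\delta$.
\end{lem}

\begin{proof}
Let $J=\lceil\log d\rceil$. For $0\le i\le J^2$, an \emph{$i$-modification} is
a pair $(H',b')$ obtained by choosing a set $F$ of at most $i(J+1)$ vertices,
deleting some of them and lowering the demands of others. Let $\Delta_i$ be
the maximum of
\[
 \bigl|\log x_v(H',b')-\log g_{b_v}(\ell_v)\bigr|
\]
over all $i$-modifications and all $v\notin B\cup F$. Since $|F|=O(\log^3d)$,
all degrees in $H'$ are at least $\delta d/2$. So~\eqref{eq:harris} bounds all
the ratios $x_u$, and $\Delta_i=O(1)$.

Fix an $i$-modification with $i<J^2$ and a vertex $v\notin B\cup F$. Define
$\omega_v$ in $(H',b')$, and let $a_j=\sum_{|A|=j}\omega_v(A)$.
By~\eqref{eq:ratio},
\[
 (j+1)a_{j+1}=\sum_{|A|=j}\omega_v(A)
 \sum_{u\in N_{H'}(v)\setminus A}o_{vu}\,x_u(H'-v,b'-\one_A).
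\]
The inner sum is always $O(1)$, so $\sum_{j>J}a_j=O(a_0/d)$. For $j\le J$, the
pair $(H'-v,b'-\one_A)$ is an $(i+1)$-modification, and the vertices of
$B\cup F\cup A$ account for only $O(\xi)$. Hence
\begin{equation}\label{eq:sandwich}
 \lambda_-\le\frac{(j+1)a_{j+1}}{a_j}\le\lambda_+\quad(j\le J),
 \qquad\text{where }\lambda_\pm=\ell_ve^{\pm(\Delta_{i+1}+C\xi)}
\end{equation}
for a constant $C$. We have $x_v(H',b')=1+a_{b_v-1}/\sum_{j\ge b_v}a_j$, where
$a_{-1}=0$. Comparing term by term with Poisson weights gives
\[
 g_{b_v}(\lambda_+)-O(1/d)\le x_v(H',b')\le g_{b_v}(\lambda_-)+O(1/d).
\]
The numbers $\lambda_\pm$ lie in a fixed compact subset of $(0,\infty)$.
By~\eqref{eq:contract} there is therefore a constant $r<1$ with
$\Delta_i\le r\Delta_{i+1}+O(\xi)$. Iterating gives $\Delta_1=O(\xi)$.

Now take $i=0$. By~\eqref{eq:sandwich}, we have
$a_j/a_0=e^{O(j\xi)}\ell_v^j/j!$ for $j\le J$. The ratio in~(a) is
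$\sum_{t\ge j}a_t/\sum_ta_t$, so (a) follows. Part~(b) is trivial for $j=0$.
For $j\ge1$, by~\eqref{eq:ratio} the probability in~(b) equals
\[
 (1+O(\xi))\,p_{uv}\,g_{b_u}(\ell_u)\,
 \frac1{a_j}\sum_{|A|=j-1,\ u\notin A}\omega_v(A).
\]
By~\eqref{eq:ratio} again, the last sum is $(1-O(1/d))a_{j-1}$. This
proves~(b).
\end{proof}

\section{Marked vertices and small $k$-cores}\label{sec:marks}

In this section $G$ has degrees in $[d,2d]$, $d$ is large, and
$3\le k\le d/10$. We allow $k$ to depend on $d$.

Call a nonempty set $S$ \emph{sparse} if $G[S\cup N(S)]$ contains no nonempty
$k$-core with at most $2|S|$ vertices. A single vertex is always sparse.

Let $S$ be sparse. Any $t\le2|S|$ vertices of $S\cup N(S)$ span a
$(k-1)$-degenerate graph, which has at most $(k-1)t$ edges. Let $U$ be the set
of vertices outside $S$ with at least $2k$ neighbours in $S$. Then $|U|<|S|$,
since otherwise $S$ and $|S|$ vertices of $U$ would span too many edges. So
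$S\cup U$ spans at most $2k|S|$ edges. Put $N'(v)=N(v)\setminus(S\cup U)$ for
$v\in S$. No vertex lies in more than $2k$ of these sets, and
\begin{equation}\label{eq:private}
 \sum_{v\in S}|N(v)\setminus N'(v)|\le4k|S|.
\end{equation}

Call a set $T$ \emph{spread} if there are sets $N'(v)\subseteq N(v)$, for
$v\in T$, such that $|N(v)\setminus N'(v)|\le16k$ for every $v\in T$ and no
vertex lies in more than $2k$ of them.

We add two rules to the deletion procedure. They depend on a \emph{primary
criterion} and an integer $D\le d$, which are chosen in each application. Any
vertex of $G$, deleted or not, can be marked, and marks are permanent. A
\emph{cluster} is a component of the set of marked vertices, where two
vertices are joined if their distance in $G$ is at most $2$.

\medskip
\noindent\textbf{Deletion procedure with marks}
\begin{itemize}
\item Marking: after each move, give a \emph{primary} mark to each unmarked
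vertex that meets the criterion. Then, while some unmarked vertex has at least
$4k$ marked neighbours, mark it. Marks are given one at a time, and the
procedure \emph{aborts} as soon as a cluster is not sparse.
\item Cleaning: after a failed vertex has been deleted and the marking is
done, let $F$ be the set of vertices of $R$ outside the $D$-core of $G[R]$.
Delete these vertices in an order in which each has fewer than $k$ earlier
$G$-neighbours in $F$. Then resume testing.
\end{itemize}
In each application we check by induction that, between moves,
\begin{equation}\label{eq:inv}
 \text{every unmarked vertex has at least $D$ unmarked $G$-neighbours in $R$.}
\end{equation}
Then $F$ consists of marked vertices. Since all clusters are sparse, $G[F]$ is
$(k-1)$-degenerate and the required order exists. It follows that $G[R]$ always
has minimum degree at least $D-k$, and that an unmarked vertex is deleted only
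after failing a test.

Distinct clusters have disjoint neighbourhoods. Summing~\eqref{eq:private}
over the clusters shows that, unless the procedure has aborted,
\begin{equation}\label{eq:few}
 \text{at most $2k|G|/(d-4k)$ vertices are marked.}
\end{equation}

\begin{lem}\label{lem:dichotomy}
Let $\kappa\ge80(k\log(1/p)+\log d)$. Suppose that, for every spread set $T$,
the probability that all vertices of $T$ get primary marks is at most
$e^{-\kappa|T|}$. Then one of the following events has probability at least
$1-e^{-\kappa/50}$:
\begin{itemize}
\item[(a)] $G_p$ contains at least $e^{\kappa/50}$ vertex-disjoint nonempty
$k$-cores;
\item[(b)] the procedure does not abort.
\end{itemize}
\end{lem}

\begin{proof}
Choose nonempty $k$-cores $H_1,H_2,\dots$ in $G$ for as long as possible, each
with the fewest vertices among those disjoint from the earlier ones. Then
every nonempty $k$-core $H\subseteq G$ meets some $H_i$ with $|H_i|\le|H|$. We
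take each $H_i$ to be edge-minimal, so that it has at most $k|H_i|$ edges. Let
\[
 \Xi=\sum_ip^{k|H_i|}.
\]
The events $H_i\subseteq G_p$ are independent. If $\Xi\ge2e^{\kappa/50}$, then
Chernoff's bound shows that (a) fails with probability at most
$e^{-\Xi/8}\le e^{-\kappa/50}$. So assume that $\Xi<2e^{\kappa/50}$.

A sparse cluster $S$ spans at most $k|S|$ edges, so at most $|S|/4$ of its
marks are not primary. By~\eqref{eq:private}, at most $|S|/4$ of its vertices
have $|N(v)\setminus N'(v)|>16k$. Hence $S$ contains a spread set of at least
$|S|/2$ vertices with primary marks.

Suppose that the procedure aborts because of a cluster $S$ of size $m$. Then
$m\ge2$. Without its last vertex, $S$ is a union of sparse clusters with
disjoint neighbourhoods. So $S$ contains a spread set of at least
$(m-1)/2\ge m/4$ vertices with primary marks. For a given $S$, this has
probability at most $2^me^{-\kappa m/4}$.

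Since $S$ is not sparse, $S\cup N(S)$ meets some $H_i$ with $|H_i|\le2m$. In a
graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^m$
connected sets of size $m$. So, given $i$ and $m$, there are at most
$2m(2d+1)(4ed^2)^m\le2^{-m}d^{4m}$ choices for $S$. The assumption on $\kappa$
gives
\[
 d^{4m}e^{-\kappa m/4}\le p^{2km}e^{-\kappa m/10}\le p^{k|H_i|}e^{-\kappa m/10}.
\]
The probability of aborting is therefore at most
$\Xi\sum_{m\ge2}e^{-\kappa m/10}\le e^{-\kappa/50}$.
\end{proof}

\section{The case $c\ge c_k+C_1\sqrt{\log d/d}$}

We now prove Theorem~\ref{thm:main}(i). We work in the split graph of
Section~\ref{sec:split}, which we still call $G$. The letter $n$ denotes the
order of the original host.

Implied constants in this section depend only on $k$ and $C_0$. We choose
further constants in this order: $\eta$ small, $M$ a large integer, $C_2$
large, $\eps_0$ small, and $C_1$ large. We may assume $\eps\le\eps_0$, since
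the statement for $\eps_0$ implies it for larger $\eps$ after changing $a$ and
$C_1$. Put
\[
 \nu=\frac{\eps}{C_2\,4^{M^3+1}}\qquad\text{and}\qquad
 \xi_i=4^i\nu\le\frac{\eps}{C_2}\quad(1\le i\le M^3+1).
\]
By the choice of $C_1$, both $d$ and $\nu^2d/\log d$ are as large as we wish.

There are numbers $\mu_v\in[\mu_{k,c-\eps},2C_0]$ such that
\begin{equation}\label{eq:mu}
 \mu_v=\frac{c-\eps}{d}\sum_{u\in N(v)}q_u,\qquad\text{where }q_u=Q_{k-1}(\mu_u).
\end{equation}
Indeed, iterating the right-hand side from the constant vector
$\mu_{k,c-\eps}$ gives a bounded nondecreasing sequence. We also put
$r_u=dz_u/\deg(u)\le1$ and
$D=\lceil Q_{k-1}(\mu_*)Q_k(\mu_*/2)\,d/2\rceil$.

\subsection{The variables and the order of the tests}

Each vertex $u$ carries four variables $\ell_u,X_u,Y_u,W_u$. All four are
frozen when $u$ is marked. Until then they evolve as follows.
\begin{itemize}
\item $X_u$ is the number of times that $u$ has been hit.
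\item Until $u$ fails, $Y_u=g_{b_u}(\ell_u)$ and $W_u=1/Q_{b_u}(\ell_u)$. When
$u$ fails, we set $Y_u=b_u/\ell_u$ and $W_u=0$, and these two values never
change again.
\item Initially $\ell_u=p\deg(u)$. Whenever an unmarked $G$-neighbour $w$ of
$u$ is deleted, $\ell_u$ decreases by $pY_w$. This continues after $u$ itself
is deleted.
\end{itemize}
Initially $Y_u=W_u=1$ and $\ell_u\ge\mu_u$. The \emph{drift} of a variable in
a step is its expected change given the previous steps. Let
$\bar X_u,\bar Y_u,\bar W_u$ be the martingales obtained by subtracting the
initial value and the accumulated drift.

A vertex $v$ meets the primary criterion if $X_v\ge\nu^2d$, or if one of
\begin{equation}\label{eq:four}
 \sum_{u\in N(v)}\bar X_u,\qquad\sum_{u\in N(v)}\bar Y_u,\qquad
 \sum_{u\in N(v)}q_u\bar W_u,\qquad\sum_{u\in N(v)}r_u\bar W_u
\end{equation}
exceeds $\nu d$ in absolute value.

To keep errors from accumulating, we arrange the tests in a bounded number of
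phases, in each of which every neighbourhood changes little. By Chernoff's
bound and the Lov\'asz local lemma, we can colour $V(G)$ with $M$ colours so
that every vertex has at most $4d/M$ neighbours of each colour. In the
\emph{phase} of a colour we go once through the remaining vertices of that
colour, testing each until it fails or has demand $k$. A \emph{round} consists
of one phase for each colour. We perform $M^2$ rounds. Then, in a last phase
numbered $M^3+1$, we test until all demands equal $k$.

\subsection{The unmarked vertices}

The following lemma is deterministic.

\begin{lem}\label{lem:inv}
Suppose that a move of phase $i$ and the subsequent marking have been completed
without aborting. Then~\eqref{eq:inv} holds. Moreover, every unmarked $v$
satisfies $\ell_v\ge\mu_v$ and
\begin{equation}\label{eq:three}
 \Bigl|\sum_{u\in N(v)}(Y_u-1)\Bigr|,\quad
 \Bigl|\sum_{u\in N(v)}q_u(W_u-1)\Bigr|,\quad
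 \Bigl|\sum_{u\in N(v)}r_u(W_u-1)\Bigr|\ \le\ \xi_id.
\end{equation}
\end{lem}

\begin{proof}
The statements hold initially. Assume that they hold before the current move
and at all earlier times. A move changes $\ell_u$ by $O(p)$. So all vertices,
including the marked ones, satisfy $\ell_u\ge\mu_u-O(p)\ge\mu_*/2$ up to the
end of the current move. In particular, $Y_u$ and $W_u$ are $O(1)$.

\smallskip
\emph{Two consequences of~\eqref{eq:three}.}
For unmarked $v$, let $\sum^*$ denote summation over the unmarked neighbours
$u$ of $v$ in $R$. Recall that $v$ has fewer than $4k$ marked neighbours. By
the definition of $\ell_v$, whenever~\eqref{eq:three} holds,
\begin{equation}\label{eq:fixed}
 \ell_v=p\sum\nolimits^*Y_u+p\sum_{u\in N(v)}(1-Y_u)+O(p)
 =p\sum\nolimits^*g_{b_u}(\ell_u)+O(\xi_i).
\end{equation}
By~\eqref{eq:mu} and~\eqref{eq:three}, we also have
$p\sum^*q_uW_u=c\mu_v/(c-\eps)+O(\xi_i)$. Subtracting,
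\begin{equation}\label{eq:key}
 \ell_v=\frac{c}{c-\eps}\,\mu_v
 +p\sum\nolimits^*W_u\bigl(Q_{b_u-1}(\ell_u)-Q_{k-1}(\mu_u)\bigr)+O(\xi_i).
\end{equation}

\smallskip
\emph{The drifts.}
Consider a move of phase $j$, no later than the current one.
By~\eqref{eq:fixed}, Lemma~\ref{lem:cavity} applies at its start, with $B$ the
set of marked vertices in $R$ and $\xi=O(\xi_j)$. Let $u\in R$ be unmarked.
Write $b=b_u$, and evaluate all functions at $\ell=\ell_u$.

A test of $u$ is passed with probability $Q_{b+1}/Q_b+O(\xi_j)$. We have
\[
 \frac{Q_{b+1}}{Q_b}\cdot\frac1{Q_{b+1}}=\frac1{Q_b}
 \qquad\text{and}\qquad
 \frac{Q_{b+1}}{Q_b}\,g_{b+1}+\frac{Q_b-Q_{b+1}}{Q_b}\cdot\frac b\ell=g_b.
\]
So $W_u$ and $Y_u$ have drift $O(\xi_j)$ in this step.

Next, suppose that an unmarked neighbour $w$ of $u$ is deleted. Then $\ell$
decreases by $\alpha=pY_w$, and $u$ is hit with probability
$(1+O(\xi_j))\alpha g_b$. Up to errors $O(\xi_j\alpha)$, the drifts of $Y_u$
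and $W_u$ are
\[
 -\alpha g_b'+\alpha g_b(g_{b-1}-g_b)\qquad\text{and}\qquad
 \alpha\frac{Q_b'}{Q_b^2}+\alpha g_b\Bigl(\frac1{Q_{b-1}}-\frac1{Q_b}\Bigr).
\]
Both expressions vanish by~\eqref{eq:deriv}. The drift of $X_u$ is
$O(\alpha)$. Finally, the deletion of a marked neighbour gives drifts $O(p)$
by Lemma~\ref{lem:crude}. This happens fewer than $4k$ times while $u$ is
unmarked.

From now on we count only tests of unmarked vertices. The \emph{activity} of
$u$ in a phase is its number of tests plus the decrease of $\ell_u$. Apart
from a total of $O(p)$, the drift of $Y_u$ or $W_u$ in phase $j$ is $O(\xi_j)$
times this activity. Over any interval, the drift of $X_u$ is at most a
constant times the decrease of $\ell_u$, plus $O(p)$.

Call an unmarked $u\in R$ \emph{pending} if $b_u<k$. The number of later tests
of a vertex $u\in R$ is at most $k-b_u$ plus the later increase of $X_u$.
Using the first sum in~\eqref{eq:four}, we conclude that
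\begin{equation}\label{eq:tests}
 \text{there are $O(d)$ tests in $N(v)$ while $v$ is unmarked.}
\end{equation}

\smallskip
\emph{Each phase has little activity.}
Let $v$ be unmarked after the current move. We claim that the total activity
of $N(v)$ in each phase so far is $O(\eta d)$. In each of the first $M^3$
phases, it is $O(d/M)$ by the choice of the colouring. So suppose that the
last phase has begun.

We first show that $\ell_u\le(1+\eta)\mu_u$ for all unmarked $u$ at the start
of the last phase. Since $h_k$ is strictly increasing on $[\mu_*,\infty)$,
there is $\gamma=\gamma(\eta)>0$ such that
\[
 Q_{k-1}(L\mu)\le(L-\gamma)Q_{k-1}(\mu)\qquad
 \text{for }\mu_*\le\mu\le2C_0\text{ and }1+\eta\le L\le2C_0/\mu_*.
\]
Take $L$ in this range, and suppose that all unmarked $u$ have
$\ell_u\le L\mu_u$ at the start of $M$ consecutive rounds. Let $w$ be unmarked
at their end. By~\eqref{eq:tests}, one of these rounds has $O(d/M)$ tests in
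$N(w)$. Every vertex that is pending at the start of a round is tested or
marked during it. So $w$ had $O(d/M)$ pending neighbours at the start of that
round. At that time~\eqref{eq:key} gives
\[
 \ell_w\le\mu_w+(L-\gamma-1)\mu_w+O(\eps+1/M)\le(L-\gamma/2)\mu_w,
\]
and $\ell_w$ does not increase afterwards. We can start with $L=2C_0/\mu_*$,
and there are $M$ such groups of rounds. As $M$ is large, the assertion
follows.

Hence each $\ell_u$ decreases by $O(\eta)$ in the last phase. At the start of
this phase, all summands in~\eqref{eq:key} are nonnegative, and each pending
vertex contributes at least $Q_{k-2}(\ell_u)-Q_{k-1}(\ell_u)=\Omega(1)$. So
$v$ then has $O(\eta d)$ pending neighbours. The sum $\sum_{u\in N(v)}X_u$
subsequently grows by at most $2\nu d+O(\eta d)$. Thus $N(v)$ has $O(\eta d)$
tests in the last phase, which proves the claim.

\smallskip
\emph{Completing the induction.}
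Since $\eta$ is small, each expression in~\eqref{eq:three} is at most
\[
 \nu d+O(\eta d)\sum_{j\le i}\xi_j+O(1)\le\xi_id.
\]
So~\eqref{eq:three} and~\eqref{eq:key} hold after the current move. Every
summand in~\eqref{eq:key} is at least $-O(p)$. Since $C_2$ is large, this gives
$\ell_v\ge\mu_v+\eps\mu_*/C_0-O(\eps/C_2)\ge\mu_v$.

Finally, $\sum_{u\in N(v)}W_u\ge(Q_{k-1}(\mu_*)-\xi_i)d$ by~\eqref{eq:three}.
Each term is at most $1/Q_k(\mu_*/2)$, and it is zero unless $u$ is marked or
lies in $R$. This proves~\eqref{eq:inv}.
\end{proof}

\subsection{Primary marks are rare}

\begin{lem}\label{lem:rare}
There is $a'>0$, depending only on $k$ and $C_0$, such that all vertices of a
given spread set $T$ get primary marks with probability at most
$\exp(-a'\nu^2d|T|)$.
\end{lem}

\begin{proof}
There are nine reasons for a primary mark: a large $X_v$, or one of the four
sums with one of two signs. At least $|T|/9$ vertices share a reason, and there
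are at most $9\cdot2^{|T|}$ choices of the reason and the subset. Since
$\nu^2d$ is large, it suffices to prove the bound $\exp(-\Omega(\nu^2dm))$ for
a spread set $T$ of size $m$ and one fixed reason.

If $X_v\ge\nu^2d$ for all $v\in T$, then $G_p$ contains at least $\nu^2dm/2$
of the at most $2dm$ edges meeting $T$. This has probability at most
$(4eC_0/(\nu^2d))^{\nu^2dm/2}$, which is small enough.

Otherwise, write the relevant sum, with its sign, as
$\sum_{u\in N(v)}\bar V_u$. Thus $V_u$ is $\pm X_u$, $\pm Y_u$, $\pm q_uW_u$
or $\pm r_uW_u$. We always have $X_u\le\nu^2d+1$, so the drift estimates give
$|\bar V_u|=O(\nu^2d)$. Since $\nu$ is small, replacing $N(v)$ by $N'(v)$
changes the sum by at most $\nu d/2$.

Let $n_u(t)\le2k$ be the number of vertices $v\in T$ with $u\in N'(v)$ that
are unmarked before step $t$. Write $\Delta_t$ for the change in step $t$. On
the event in question, the martingale
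\[
 \mathcal M=\sum_t\sum_un_u(t)\,\Delta_t\bar V_u
\]
has final value at least $\nu dm/2$. We claim that, for $0\le\theta\le1$,
\begin{equation}\label{eq:mgf}
 \EE\bigl(e^{\theta\Delta_t\mathcal M}\mid\text{previous steps}\bigr)
 \le\exp\bigl(O(\theta^2s_t)\bigr).
\end{equation}
Here $s_t=n_w(t)$ for a test of an unmarked vertex $w$, $s_t=0$ for any other
test, and $s_t=p\sum_{u\in N(w)}n_u(t)$ for the deletion of $w$.

A test changes only $V_w$, by $O(1)$, so~\eqref{eq:mgf} is clear for tests.
For a deletion, put $S=\sum_{u\in N(w)}n_u(t)\Delta_tV_u$. We have
$|\Delta_tV_u|=O(\one_{u\in A}+p)$, and therefore
\[
 S^2e^{|S|}\le e^{O(1+|A|)}\sum_{u\in N(w)}n_u(t)(\one_{u\in A}+p).
\]
Lemma~\ref{lem:crude} applies with $\rho=O(p)$. For a constant $z>1$,
expanding $z^{|A|}=\prod_u(1+(z-1)\one_{u\in A})$ gives $\EE z^{|A|}=O(1)$ and
$\EE(\one_{u\in A}z^{|A|})=O(p)$. Hence
$\EE e^{\theta S}\le1+\theta\,\EE S+O(\theta^2s_t)$. Since
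$\Delta_t\mathcal M=S-\EE S$, this proves~\eqref{eq:mgf}.

Each vertex is deleted at most once, so~\eqref{eq:tests} gives
$\sum_ts_t=O(dm)$. Hence $\EE e^{\theta\mathcal M}\le\exp(O(\theta^2dm))$.
Markov's inequality, with $\theta$ a small constant multiple of $\nu$,
completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Since $C_1$ is large, Lemma~\ref{lem:dichotomy} applies with
$\kappa=a'\nu^2d$. This is a constant multiple of $\eps^2d$. In case~(a) of
that lemma, the $k$-core in the original host has at least $e^{\kappa/50}$
vertices, by Section~\ref{sec:split}.

In case~(b), the procedure ends with all demands equal to $k$, so $G_p[R]$ is
a $k$-core. By~\eqref{eq:few}, only $O(n/d)$ vertices are marked. Sum the last
bound in~\eqref{eq:three} over the unmarked vertices $v$, and use
$r_u\deg(u)=dz_u$. This gives
\[
 \sum_{u\in R\text{ unmarked}}z_uW_u\ge\bigl(1-O(\eps/C_2)\bigr)n\ge(1-\eps)n.
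\]
In this sum, $W_u=1/Q_k(\ell_u)\le1/\beta_k(c-\eps)$. Hence
$\sum_{u\in R}z_u\ge(1-\eps)\beta_k(c-\eps)n$, as required. \qed

\section{The case $c\le c_k+a\sqrt{\log d/d}$}\label{sec:lower}

We now prove Theorem~\ref{thm:main}(ii). By monotonicity, it suffices to treat
$c=(1+\eps)c_k$, where $\eps=a\sqrt{\log d/d}$ and $a>0$ is small.

Choose $s\in\{\lfloor d^{0.6}\rfloor,\lfloor d^{0.6}\rfloor+1\}$ so that
$m=(d+1-s)/2$ is an integer, and let $N=\lceil d^{1/4}\rceil$. Arrange
disjoint \emph{parts} in the cyclic order
\[
 U_1,U_1',T_1,\ U_2,U_2',T_2,\ \dots,\ U_N,U_N',T_N,
 \qquad|U_i|=|U_i'|=m,\quad|T_i|=s.
\]
Join two vertices if they lie in the same part or in consecutive parts. The
resulting graph $G$ is $d$-regular and has $N(d+1)$ vertices. We call $U_i$
and $U_i'$ \emph{large parts}, and their union \emph{block $i$}.

Let $\PP_i$ be the law under which the edges inside block $i$ have probability
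$(1-3\eps)p$ and all other edges have probability $p$. The likelihood ratios
$\mathrm d\PP_i/\mathrm d\PP$ are independent under $\PP$. They have mean $1$
and, for small $a$, second moment
\[
 \Bigl(1+\frac{9\eps^2p}{1-p}\Bigr)^{\binom{2m}2}=d^{O(a^2)}\le d^{1/8}.
\]
Their average therefore has variance $o(1)$. So $\PP$ and $N^{-1}\sum_i\PP_i$
are at total variation distance $o(1)$. By symmetry, it suffices to show that
the $k$-core is a.a.s.\ empty under $\PP_1$, which we use from now on.

\subsection{The final state of the procedure}

Fix a small $\delta>0$. Run the deletion procedure without marks or voluntary
deletions. Call a large part \emph{exhausted} once only
$\lceil\delta m\rceil$ of its vertices remain, and make no further tests in
it. Stop when all demands outside the exhausted parts equal $k$. The final set
$R$ contains the $k$-core, and $G[R]$ has minimum degree at least
$\delta m-1$. Until Section~\ref{sec:nosmall}, implied constants may depend on
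$\delta$.

For the final state, choose numbers $\ell_P$ and $y_P$, one pair for each part
$P$, with
\[
 y_P=\frac1{|P|}\sum_{u\in P\cap R}g_{b_u}(\ell_P),\qquad
 \ell_P=\sum_{P'}p_{PP'}|P'|\,y_{P'}.
\]
Here $P'$ runs over $P$ and its two neighbours, and $p_{PP'}$ is the
corresponding edge probability. Since $1\le g_j(\ell)\le1+k/\ell$, the
resulting map on the vectors $(\ell_P)$ preserves the box
$[\delta/3,\,2c_k(1+3k/\delta)]^{3N}$. So a solution exists in this box by
Brouwer's theorem.

\begin{lem}\label{lem:upper}
Let $\eps\le\eta=o(1)$. The probability that a given part $P$ is not exhausted
and has $y_P>(1+\eta)Q_{k-1}(\ell_P)$ is at most $2\exp(-\Omega(\eta^2|P|))$.
\end{lem}

\begin{proof}
For every fixed set $I$, the final state satisfies
\begin{equation}\label{eq:liar}
 \EE\left(\one_{I\subseteq R}\,\frac{Z(G[R],b^{I\to0})}{Z(G[R],b)}\right)\le1.
\end{equation}
To see this, alter the procedure so that the vertices of $I$ pass all their
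tests. For a complete history with $I\subseteq R$, multiplying its probability
by the displayed ratio gives its probability in the altered procedure. These
probabilities add up to at most $1$.

On the event in the lemma, all demands in $P\cap R$ equal $k$, and so
$|P\cap R|>(1+\eta)Q_k(\ell_P)|P|$. Let $j=\lfloor\zeta\eta|P|\rfloor$ for a
small constant $\zeta$, and let $I\subseteq P\cap R$ have size $j$. Set its
demands to zero one at a time. At each stage Lemma~\ref{lem:cavity}(a) applies
with $B=\varnothing$ and $\xi=O(\zeta\eta+d^{-1/2})$. So the ratio
in~\eqref{eq:liar} is at least $(Q_k(\ell_P)+O(\xi))^{-j}$.

A uniformly random $j$-subset of $P$ lies in $R$ with probability at least
$((|P\cap R|-j)/|P|)^j$. Averaging~\eqref{eq:liar} over these subsets shows
that the event has probability at most $(1+\eta/2)^{-j}$.
\end{proof}

Apply the lemma with $\eta=\eps$ to the two parts of block $1$, with
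$\eta=d^{-0.45}$ to the other large parts, and with $\eta=d^{-0.2}$ to the
parts $T_i$. A.a.s.\ none of these events occurs, and we assume this.

\subsection{Every block collapses}

Let $\sigma=s/(d+1)=\Theta(d^{-0.4})$. Put $t_P=\ell_P/c_k$, $t_*=\mu_*/c_k$
and $\varphi(t)=Q_{k-1}(c_kt)$. By the properties of $h_k$, we have
$\varphi(t)\le t$, and $t-\varphi(t)=\Omega((t-t_*)^2)$ on compact subsets of
$(0,\infty)$.

For block $i$, define
\[
 t=\frac{t_{U_i}+t_{U_i'}}2,\qquad z=\frac{y_{U_i}+y_{U_i'}}2,\qquad
 w=\frac{y_{T_{i-1}}+y_{T_i}}2.
\]
Let $\chi=1-3\eps$ if $i=1$, and $\chi=1$ otherwise. Then $t_{U_i}$ and
$t_{U_i'}$ are both $t+O(\sigma)$, and
\begin{equation}\label{eq:block}
 t=(1+\eps)\chi(1-\sigma)z+\sigma w+O(\sigma^2).
\end{equation}
Call a block \emph{collapsed} if one of its parts is exhausted, and
\emph{intact} otherwise.

Consider a collapsed block. An exhausted part of it has
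$y_P\le\delta(1+k/t)+o(1)$, and any other part of it has $y_P\le t+o(1)$.
Since $t=z+o(1)$, we get $t\le\delta(1+k/t)+o(1)$, and so
$t\le2\sqrt{k\delta}$. Hence, for small $\delta$, both parts satisfy
\begin{equation}\label{eq:collapsed}
 y_P\le2z\le5\sqrt{k\delta}\le t_*/2.
\end{equation}

Consider an intact block, with its value of $\eta$. Taylor's theorem gives
$z\le(1+\eta)\varphi(t)+O(\sigma^2)$. Writing $\psi=(1+\eps)\chi(1+\eta)$, we
obtain from~\eqref{eq:block} that
\begin{equation}\label{eq:intact}
 t\le\psi(1-\sigma)\varphi(t)+\sigma w+O(\sigma^2).
\end{equation}
Thus $t-\varphi(t)=O(\sigma)$. So $t=t_*+O(\sqrt\sigma)$, and both parts have
$y_P\le t_*+O(\sqrt\sigma)$.

For each $i$ we have
\[
 y_{T_i}\le t_{T_i}+O(\sqrt\sigma)=\frac{y_{U_i'}+y_{U_{i+1}}}2+O(\sqrt\sigma).
\]
Hence every intact block has $w-t\le O(\sqrt\sigma)$. If it is next to a
collapsed block, then $w-t\le-t_*/8+o(1)$ by~\eqref{eq:collapsed}. On the
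other hand,~\eqref{eq:intact} and $\varphi(t)\le t$ give
\[
 0\le(\psi-1)(1-\sigma)t+\sigma(w-t)+O(\sigma^2).
\]
For block $1$ this is impossible, because $\psi\le1-\eps$ and
$\sigma^{3/2}=o(\eps)$. It is also impossible next to a collapsed block,
because $\psi-1=o(\sigma)$. So block $1$ is collapsed and, going around the
ring, so is every block. By~\eqref{eq:collapsed}, and since $s=o(d)$, the
$k$-core has at most $5\sqrt{k\delta}\,d$ vertices in each part.

\subsection{Nothing survives the collapse}\label{sec:nosmall}

Let $S$ be a set with $n_P$ vertices in each part $P$. Let $n_P^+$ be the
number of its vertices in $P$ and the two neighbouring parts. We use Finner's
inequality~\cite{Finner}: if events $E_v$ are determined by independent
variables, each of which affects at most two of the events, then
$\PP(\bigcap_vE_v)\le\prod_v\PP(E_v)^{1/2}$. Since $k\ge3$, it shows that $S$
spans a $k$-core with probability at most $\prod_P(pn_P^+)^{3n_P/2}$. Here and
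below, products run over the parts with $n_P>0$.

We have $\prod_P(n_P^+/n_P)^{n_P}\le\exp(\sum_Pn_P^+)\le e^{3|S|}$. So the
expected number of sets with the given sizes that span a $k$-core is at most
\[
 \prod_P\Bigl(\frac{ed}{n_P}\Bigr)^{n_P}(pn_P^+)^{3n_P/2}
 \le\prod_P\Bigl(C\sqrt{n_P/d}\Bigr)^{n_P},
\]
where $C$ depends only on $k$. For small $\delta$, the sum of
$(C\sqrt{j/d})^j$ over $1\le j\le5\sqrt{k\delta}\,d$ is $O(d^{-1/2})$. Summing
over all nonzero vectors $(n_P)$ with entries at most $5\sqrt{k\delta}\,d$
gives $(1+O(d^{-1/2}))^{3N}-1=o(1)$. Hence the $k$-core is a.a.s.\ empty. This
proves Theorem~\ref{thm:main}(ii). \qed

\section{The case $c\to\infty$}

We now prove Theorem~\ref{thm:large}. Failures are rare in this range, so
Lemma~\ref{lem:crude} is precise enough. We may assume that all degrees lie in
$[d,2d]$. For a large absolute constant $C_3$, let
\[
 \gamma=C_3\bigl(p\log(1/p)\bigr)^{1/3}+C_3\sqrt{\log c/c}
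 \qquad\text{and}\qquad k=\lfloor(1-100\gamma)c\rfloor.
\]
We take $C=200C_3$, so the theorem is trivial unless $\gamma\le1/200$. In that
case $c$ and $\gamma^2c$ are large, and
\[
 k\ge(1-101\gamma)c,\qquad3\le k\le\gamma d/10,\qquad
 e^{-\gamma^2c/4}\le\gamma/8.
\]

Run the procedure of Section~\ref{sec:marks} with
$D=\lceil(1-2\gamma)d\rceil$, testing in any order until all demands equal
$k$. Call a vertex \emph{lost} if it fails a test while unmarked. A vertex
meets the primary criterion if it has at least $\gamma d$ lost neighbours. An
unmarked vertex then has fewer than $\gamma d+4k\le2\gamma d$ neighbours that
are deleted or marked, so~\eqref{eq:inv} holds.

A binomial variable with mean at least $k$ is at least $k$ with probability at
least $1/2$. Since $(D-k-1)p\ge k$, Lemma~\ref{lem:crude} applies to every
deletion, with $\Gamma=2$ and $\rho=8p$.

We claim that, for every set $U$,
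\begin{equation}\label{eq:lost}
 \PP(\text{all vertices of $U$ are lost})\le q^{|U|},
 \qquad\text{where }q=e^{-\gamma^2c/2}.
\end{equation}
Let $X_u$ be the number of times $u$ is hit while unmarked. A lost vertex $u$
has degree less than $k+X_u$ in $G_p$. So either $X_u\ge50\gamma c$, or its
degree in $G_p$ is at most $(1-50\gamma)c$. We bound the probability of each
alternative holding throughout a set $U'$.

Suppose that a vertex with $j$ unmarked $G$-neighbours in $U'$ is deleted. By
Lemma~\ref{lem:crude}, this multiplies $\exp(\sum_{u\in U'}X_u)$ by a factor
whose conditional mean is at most $e^{16pj}$. At most $3\gamma d$ neighbours
of a vertex are deleted while it is unmarked. Hence
$\EE\exp(\sum_{u\in U'}X_u)\le e^{48\gamma c|U'|}$. So the first alternative
holds throughout $U'$ with probability at most $e^{-2\gamma c|U'|}$.

The sum of the $G_p$-degrees over $U'$ is a sum of independent variables in
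$[0,2]$, with mean at least $c|U'|$. By Chernoff's bound, the second
alternative holds throughout $U'$ with probability at most
$e^{-2\gamma^2c|U'|}$. One of the alternatives holds on at least half of $U$.
A union bound gives probability at most $2^{|U|+1}e^{-\gamma^2c|U|}$ for
nonempty $U$, which proves~\eqref{eq:lost}.

Now let $T$ be a spread set. Let $n_u\le2k\le2c$ be the number of $v\in T$
with $u\in N'(v)$, and let $L=\sum_{u\text{ lost}}n_u$. If all vertices of $T$
get primary marks, then $L\ge(\gamma d-16k)|T|\ge\gamma d|T|/2$, because
$k\le pd$ and $p\le\gamma^3$. With $\theta=\gamma^2/8$, expanding the product
and using~\eqref{eq:lost} gives
\[
 \EE e^{\theta L}\le\prod_u\bigl(1+q(e^{\theta n_u}-1)\bigr)
 \le\exp\Bigl(\theta e^{-\gamma^2c/4}\sum_un_u\Bigr)
 \le\exp\bigl(\theta\gamma d|T|/4\bigr).
\]
By Markov's inequality, the probability bound required in
Lemma~\ref{lem:dichotomy} holds with $\kappa=\gamma^3d/32$. Since
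$\log d=\log c+\log(1/p)\le2c\log(1/p)$, we have
\[
 \kappa\ge\frac{C_3^3}{32}\,c\log\frac1p\ge80\Bigl(k\log\frac1p+\log d\Bigr).
\]
So the lemma applies, and $e^{-\kappa/50}\le1/d$. In case~(a), $G_p$ has a
nonempty $k$-core. In case~(b), some vertex is unmarked at the end,
by~\eqref{eq:few}. Then the $k$-core $G_p[R]$ is nonempty by~\eqref{eq:inv}.
This proves Theorem~\ref{thm:large}. \qed

\begin{thebibliography}{99}

\bibitem{BGKNT} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali.
Simple deterministic approximation algorithms for counting matchings.
In \emph{Proc.\ STOC 2007}, 122--127.

\bibitem{BCZ} E.~Bayraktar, S.~Chakraborty and X.~Zhang.
$K$-core in percolated dense graph sequences. arXiv:2012.09730.

\bibitem{BKN} B.~Bukh, M.~Krivelevich and B.~Narayanan.
Colouring random subgraphs. arXiv:2312.08340.

\bibitem{DPS} S.~Dhara, M.~Pandey and L.~J.~Schulman.
Cascade surviving cores via local limits. arXiv:2609.16242.

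\bibitem{Finner} H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann.\ Probab.} 20 (1992), 1893--1901.

\bibitem{FK} A.~Frieze and M.~Krivelevich.
On the non-planarity of a random subgraph. arXiv:1205.6240.

\bibitem{GNS} R.~Glebov, H.~Naves and B.~Sudakov.
The threshold probability for long cycles. arXiv:1408.4332.

\bibitem{Harris} T.~E.~Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc.\ Cambridge Philos.\ Soc.} 56 (1960), 13--20.

\bibitem{JL08} S.~Janson and M.~J.~Luczak.
Asymptotic normality of the $k$-core in random graphs.
\emph{Ann.\ Appl.\ Probab.} 18 (2008), 1085--1137.

\bibitem{Kim} J.~H.~Kim.
Poisson cloning model for random graphs.
In \emph{Proc.\ International Congress of Mathematicians}, Vol.~III (2006),
873--897.

\bibitem{KLS} M.~Krivelevich, C.~Lee and B.~Sudakov.
Long paths and cycles in random subgraphs of graphs with large minimum degree.
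\emph{Random Structures Algorithms} 46 (2015), 320--345.

\bibitem{PSW} B.~Pittel, J.~Spencer and N.~Wormald.
Sudden emergence of a giant $k$-core in a random graph.
\emph{J.\ Combin.\ Theory Ser.\ B} 67 (1996), 111--151.

\bibitem{Rio08} O.~Riordan.
The $k$-core and branching processes.
\emph{Combin.\ Probab.\ Comput.} 17 (2008), 111--136.

\bibitem{Sato} C.~M.~Sato.
On the robustness of random $k$-cores. arXiv:1203.2209.

\end{thebibliography}
\end{document}
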